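\documentclass[aps,prb,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\tS}{\tilde S}

\begin{document}

\title{Super-exponential decay and revivals of Aubry-Andr\'e eigenstates at all distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the profile of Aubry-Andr\'e eigenstates for large winding length $W$, the quasi-period of the potential.
We prove matching upper and lower bounds that hold at every site, uniformly in the energy, for all but a fraction $O(1/W)$ of the states.
In the insulator one explicit function describes the core, the super-exponential decay and the exponential tail, with an error $O(\ln W)$ in the exponent per winding length.
For $|E|>\lambda-2t$ the tail is not monotone: the state grows back into each successive well by a factor exponentially large in $W$.
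In the metal the error is $O(\ln W)$ on the entire chain.
There the super-exponential valleys set in at $|E|=2t-\lambda$, and we obtain their depth.
\end{abstract}

\maketitle

\section{Introduction}

The Aubry-Andr\'e (AA) chain with hopping $t$ and potential strength $\lambda$ is a metal for $\lambda<2t$ and an insulator for $\lambda>2t$~\cite{AA,J99}.
Its localization length $\xi=1/\ln(\lambda/2t)$ depends neither on the energy nor on the quasi-period $W$ of the potential.
Jitomirskaya and Liu found the exponential asymptotics of the eigenstates at fixed frequency~\cite{JL}, and recent work treats combined frequency and phase resonances~\cite{new}.
These theorems concern the limit $|n|\to\infty$.
They do not describe a state on the scale $W$.

Mallick, Andreanov and Flach showed that this scale matters~\cite{MAF}.
From a local expansion of the potential and from numerics, they found that for large $W$ the states decay factorially on intermediate distances, in both phases.
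Their argument stops where the expansion fails, and does not connect the factorial decay with $\xi$.

Large $W$ is a semiclassical limit.
Suslov and Wilkinson argued that the potential wells then form a new AA chain~\cite{Suslov,Wilkinson}.
On this basis Zhang et al.\ predicted ``almost mobility edges'' at $|E|=|\lambda-2t|$~\cite{Zhang}, and Malla and Raikh related $\xi$ to tunnelling integrals~\cite{MR}.
Rigorous semiclassical work covers the spectrum and monodromy matrices of Harper's equation~\cite{HS,BF,FS} and of adiabatic continuum models~\cite{FK}, as well as low-lying states of difference operators~\cite{KR}.
We know of no two-sided bound on AA eigenstates that is uniform in $W$, in the energy and in the distance.

Here we prove such bounds.
The usual WKB decay law is not the answer.
Near the spectral edges it exceeds the rate $1/\xi$ by a finite amount, because it misses an exponentially sharp resonance between the wells.
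We control this resonance from both sides using duality.

Section~\ref{sec:res} states the results.
Section~\ref{sec:tools} studies solutions over a few winding lengths.
In Sec.~\ref{sec:proof} we derive the profiles in the two phases, and Sec.~\ref{sec:concl} concludes.

\section{Eigenstate profiles in the Aubry-Andr\'e chain}
\label{sec:res}

Without loss of generality we take $t=1$ and $\lambda=2g>0$.
The eigenvalue equation is
\begin{equation}
(R\psi)_n:=\psi_{n+1}+\psi_{n-1}-v(x_n)\psi_n=0,\qquad v(x)=2g\cos x-E,\qquad x_n=\alpha n+\phi ,
\label{eq:AA}
\end{equation}
with $|E|\le 2+2g$ and $\alpha/2\pi$ irrational.
The winding length is $W=2\pi/\alpha$, which we do not round.
To avoid nodes we measure a sequence by $\|\Psi_n\|=(|\psi_n|^2+|\psi_{n+1}|^2)^{1/2}$.
Throughout, $g$ is fixed and $W\ge W_0(g)$.
The constants $c,C>0$ depend only on $g$ and may change from line to line.

\subsection{Large winding length}

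Define the local decay rate, the tunnelling distance between real $m$ and $n$, and the action of one period:
\begin{equation}
\kappa(x)=\operatorname{arccosh}\max\{1,|v(x)|/2\},\qquad
d(m,n)=\Big|\int_m^n\kappa(\alpha s+\phi)\,ds\Big|,\qquad S=d(0,W).
\end{equation}
For summable $f$, the transform $\hat f(p)=\sum_nf_ne^{ipx_n/\alpha}$ obeys
\begin{equation}
\hat f(p+\alpha)+\hat f(p-\alpha)-\frac{2\cos p+E}{g}\,\hat f(p)=-\frac1g\,\widehat{Rf}(p).
\label{eq:dual}
\end{equation}
The left side is the \emph{dual chain}, with parameters $(1/g,-E/g)$~\cite{AA}.
Let $\tS$ be its action.
The function $\kappa(x)$ is the average of $\ln|2g\cos x-E-2\cos p|$ over $p$.
Averaging over $x$ first instead gives
\begin{equation}
S-\tS=WL,\qquad L=\ln g .
\label{eq:SS}
\end{equation}
Note that $S>0$ exactly when $|E|>2-\lambda$, and $\tS>0$ exactly when $|E|>\lambda-2$.

Write $|x|_{2\pi}=\operatorname{dist}(x,2\pi\mz)$.
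We use two nonresonance conditions, on the frequency and on a phase $\theta$:
\begin{align}
|k\alpha|_{2\pi}&\ge (W+|k|)^{-4}\quad\text{for all }k\ne0, \tag{D}\\
|2\theta+k\alpha|_{2\pi}&\ge (W+|k|)^{-4}\quad\text{for all }k\in\mz. \tag{N}
\end{align}
Summing over $k$ shows that each fails on a fraction $O(W^{-3})$ of the parameters.
The frequencies $\alpha=\pi(1+\sqrt5)/N$ of Ref.~\cite{MAF}, with $N$ a large integer, obey $|k\alpha|_{2\pi}\ge 2/(N|k|)$.
Hence they satisfy (D), and for $\phi=\pi/2$ every $\theta=x_{n_0}$ with $|n_0|\le W^2$ satisfies (N).

\subsection{Decay and revivals}

\begin{theorem}[Insulator]\label{th:ins}
Let $g>1$ and assume (D).
Let $\psi$ solve Eq.~\eqref{eq:AA} with $|\psi_n|\le|\psi_{n_0}|=1$ for all $n$, and let $\theta=x_{n_0}$ satisfy (N).
With $\xi=1/L$, put
\begin{equation}
\Phi(n)=\min_{j\in\mz}\Big\{\frac{|j|W}{\xi}+d(n,\,n_0+jW)\Big\}.
\label{eq:Phi}
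\end{equation}
(a) For every $n\in\mz$,
\[
\big|\ln\|\Psi_n\|+\Phi(n)\big|\le C\Big(1+\frac{|n-n_0|}{W}\Big)\ln W .
\]
(b) For $|n-n_0|\le e^{cW}$ and $|m-n|\le W$,
\[
\Big|\ln\frac{\|\Psi_n\|}{\|\Psi_m\|}+\Phi(n)-\Phi(m)\Big|\le C\ln\big(W+|n-n_0|\big).
\]
(c) Averaged over $\phi$, the eigenstates whose leftmost maximum violates (N) carry at most $C/W$ of the spectral weight of a site.
\end{theorem}

\begin{theorem}[Metal]\label{th:met}
Let $g<1$ and assume (D).
For all $E$ outside a set of density-of-states measure at most $C/W$, there are a real $\theta$ and a $2\pi$-periodic function $U$ with the following property.
For every $\phi$, the Bloch wave $\psi_n=e^{i\theta n}U(x_n)$ solves Eq.~\eqref{eq:AA}, and for every $n\in\mz$
\[
\big|\ln\|\Psi_n\|+d(n,\mathcal I)\big|\le C\ln W,\qquad \mathcal I=\{s\in\mathbb R:|v(\alpha s+\phi)|\le2\}.
\]
\end{theorem}

The profiles vary by amounts of order $W$ within a period, so these errors are small.
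The theorems have four consequences.

\emph{Super-exponential decay.}
Outside the core the decay rate is $\kappa$, which increases up to the top of the first barrier.
For $E=0$ this point lies a quarter of a winding length from the center of the core.
Take also $\phi=\pi/2$, the core at the origin, and $1/\lambda\ll\alpha|n|\ll1$.
Then $\Phi(n)\simeq|n|\ln(\lambda\alpha|n|/e)$, which is Stirling's form of the factorial law of Ref.~\cite{MAF}.

\emph{Monotone tails.}
For $|E|\le\lambda-2$ we have $S=W/\xi$, so $\Phi(n)=d(n_0,n)$.
Stretches of fast decay alternate with plateaus and add up to the rate $1/\xi$.

\emph{Revivals in the insulator.}
For $\lambda>2$ and $|E|>\lambda-2$, neighbouring terms of Eq.~\eqref{eq:Phi} cross inside each barrier.
On leaving a well, $\ln\|\Psi_n\|$ falls by $(S+W/\xi)/2$.
It then \emph{rises} by $\tS/2$ into the next well.
The net loss is $W/\xi$ by Eq.~\eqref{eq:SS}.
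Thus the super-exponential regrowth, seen in Ref.~\cite{MAF} only in the metal, also occurs in the insulator.

\emph{Valleys in the metal.}
For $|E|\le2-\lambda$ the envelope is flat up to powers of $W$.
For $|E|>2-\lambda$ the probability drops by the factor $e^{-S}$, again up to powers of $W$, between any two consecutive peaks.
The threshold is therefore $2t-\lambda$, as predicted in Ref.~\cite{Zhang}, and not $2t$ as stated in Ref.~\cite{MAF}.

\section{Solutions over a few winding lengths}
\label{sec:tools}

This section holds for every $g>0$, hence also for the dual chain.
We write $A\lesssim B$ for $A\le W^CB$, and $A\approx B$ if also $B\lesssim A$.
A sequence $y$ has \emph{residual} $r$ if $|Ry|\le r$, and $Y_n=(y_n,y_{n+1})$.

\subsection{Wells and barriers}

The set $|v|>2$ consists of at most two arcs per period, with tops at $x=0$ and $x=\pi$.
On each arc $v$ has a fixed sign, and $|v|$ is symmetric and unimodal.
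An arc is a \emph{barrier} if its $d$-length, or action, exceeds a threshold, which is $\ln W$ unless stated otherwise.
The intervals between barriers, enlarged by one lattice spacing on each side, are the \emph{wells}.
Each well contains at least two sites.
The remaining sites are barrier sites.

\emph{Cells} are the periods between consecutive tops of the larger barrier.
If there is no barrier, we cut the line into periods and regard each as both a cell and a well.
We label the wells in order, write $d(n,i)$ for the distance from site $n$ to well $i$, and let $A_i$ be the maximum of $|y_n|$ over well $i$.

\begin{lemma}\label{l:wkb}
If $y$ has residual $r$ and $|n-m|\le10W$, then $\|Y_n\|\lesssim e^{d(m,n)}(\|Y_m\|+r)$.
\end{lemma}

\begin{proof}
By variation of constants it suffices to take $r=0$.
Transfer matrices have determinant one, so we may assume $n>m$.
Put $u_n=v(x_n)/2$, $D_n=u_n^2-1$, $w_n=y_{n+1}-u_ny_n$ and $\tau_n=(|D_n|+\alpha)^{1/2}$.
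Then
\[
y_{n+1}=u_ny_n+w_n,\qquad w_{n+1}=D_ny_n+u_nw_n+(u_{n+1}-u_n)y_{n+1}.
\]
We have $0\le\tau_n-|D_n|^{1/2}\le\alpha/\tau_n$ and $u_{n+1}-u_n=O(\alpha)$.
So the map $(\tau_ny_n,w_n)\mapsto(\tau_ny_{n+1},w_{n+1})$ differs by $O(\alpha/\tau_n)$ from
\[
\begin{pmatrix}u_n&|D_n|^{1/2}\\ \operatorname{sgn}(D_n)|D_n|^{1/2}&u_n\end{pmatrix}.
\]
This matrix is symmetric or a rotation, and its norm is $e^{\kappa(x_n)}$.
Each step therefore multiplies the norm of $(\tau_ny_n,w_n)$ by at most
\[
e^{\kappa(x_n)}(1+C\alpha/\tau_n)\max\{1,\tau_{n+1}/\tau_n\}.
\]

The sequences $\kappa(x_n)$ and $\tau_n$ have boundedly many monotone pieces, and $\sqrt\alpha\le\tau_n\le C$.
Hence the first factors multiply to $e^{d(m,n)+O(1)}$, and the last to at most $W^C$.
Finally, $|D_n|\ge\min_\pm|u_n\pm1|$, which is at least $c$ times the squared distance from $x_n$ to a set with at most four points per period.
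Thus $\sum_n\alpha/\tau_n\le C\sum_{0\le j\le 10W}(j^2+1/\alpha)^{-1/2}\le C\ln W$.
\end{proof}

Let $P(a,b)$ be the determinant of $-R$ restricted to $a<n<b$.
As a function of $b$ it is the solution with $P(a,a)=0$ and $P(a,a+1)=1$.
Cramer's rule gives
\begin{equation}
P(a,b)\,y_n=P(n,b)\,y_a+P(a,n)\,y_b-\sum_{a<l<b}P(a,\min\{l,n\})\,P(\max\{l,n\},b)\,(Ry)_l .
\label{eq:cramer}
\end{equation}

\begin{lemma}\label{l:bar}
Let $a$ be the last site of a well, $b$ the first site of the next, and $s$ the action of the barrier between them.
Then $|P(a,b)|\approx e^s$.
If $|Ry|\le r$ on $a<n<b$, then on these sites
\[
|y_n|\lesssim|y_a|e^{-d(a,n)}+|y_b|e^{-d(n,b)}+r .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:wkb} and Eq.~\eqref{eq:cramer} we only need $|P(a,b)|\gtrsim e^s$.
After a change $y_n\to(-1)^ny_n$ we may assume $v(x_n)=\mu_n+1/\mu_n$ with $\mu_n=e^{\kappa(x_n)}$.
Split the barrier at its top, and run through each half starting from the top, so that $\mu_n$ is nonincreasing.
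Ratios of successive determinants obey $\zeta_n=v(x_n)-1/\zeta_{n-1}$, and induction gives $\zeta_n\ge\mu_n$.
So the determinants of the halves satisfy $P_1P_2\ge e^{s-C}$.

Now $P(a,b)=P_1P_2(1-G_1G_2)$, where $G_1,G_2$ are the corner entries of the inverses of the halves at the junction.
Comparison with $v\equiv2$ gives $0<G_k\le W/(W+1)$.
\end{proof}

For an exact solution and $n$ between wells $i$ and $i+1$, the two lemmas give
\begin{equation}
\|Y_n\|\approx A_ie^{-d(n,i)}+A_{i+1}e^{-d(n,i+1)}.
\label{eq:two}
\end{equation}
The upper bound is Lemma~\ref{l:bar} and the lower bound is Lemma~\ref{l:wkb}.
It remains to find the amplitudes $A_i$.

\begin{lemma}\label{l:cell}
Suppose there is at most one barrier per period, $|y|\lesssim1$, and $y$ has residual $r\lesssim 1$.
Then $|y_n|\lesssim(A_i+r)^{1/2}$ throughout the cell containing well $i$.
\end{lemma}

\begin{proof}
Without a barrier this is immediate.
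Otherwise Lemma~\ref{l:wkb} gives $|y_n|\lesssim(A_i+r)e^{S/2}$, and Lemma~\ref{l:bar} gives $|y_n|\lesssim A_i+r+e^{-S/2}$.
Use the first bound if $A_i+r\le e^{-S}$, and the second otherwise.
\end{proof}

\subsection{Resonance between wells}

A \emph{block} is a set of $q=\lfloor W\rfloor$ consecutive points of a lattice $x+\alpha\mz$.
Modulo $2\pi$, its points have spacing $\alpha$, except for one gap in $[\alpha,2\alpha)$.

\begin{lemma}\label{l:block}
(i) For real $\omega$, the product of $|e^{i\omega}-e^{ix}|$ over a block, with a point nearest to $\omega$ omitted, is $\approx1$.

(ii) Let $Z$ be a union of $k\le3$ blocks, and $y_m=\sum_{x\in Z}\beta_xe^{imx}$.
Suppose $x_*\in Z$ is at distance at least $\delta$ from all other points of $Z$ modulo $2\pi$, where $\delta\le1$.
Then any $kq$ consecutive integers include an $m$ with $|y_m|\gtrsim\delta^k|\beta_{x_*}|$.
\end{lemma}

\begin{proof}
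(i) The logarithm of the product is $1/\alpha$ times a Riemann sum for $\int_0^{2\pi}\ln|2\sin(x/2)|\,dx=0$.
The integrand has two monotone pieces, and all points are at least $\alpha/2$ from its singularity.
The logarithm is therefore $O(\ln W)$.

(ii) Let $\Pi(z)=\sum_l\pi_lz^l$ be the product of $z-e^{ix}$ over each of the $k$ blocks, omitting $x=x_*$ wherever it occurs.
Its degree is less than $kq$.
By (i), $|\Pi|\lesssim1$ on the unit circle, so $|\pi_l|\lesssim1$.
Also $|\Pi(e^{ix_*})|\gtrsim\delta^k$.
Now use $\sum_l\pi_ly_{m+l}=\beta_{x_*}e^{imx_*}\Pi(e^{ix_*})$.
\end{proof}

A \emph{mode} of well $i$ is a sequence $f$ with three properties.
It vanishes outside the well and the two adjacent barriers, it has $Rf=0$ on barrier sites, and its maximal modulus on the well is $1$.
Its \emph{error} is $\rho=\max|Rf|$.

By Lemma~\ref{l:bar}, $|f_n|\lesssim e^{-d(n,i)}$.
We call the restriction of $f$ to the first $q$ sites of its cell the \emph{block part}.
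The remainder has $\ell^1$ norm $\lesssim e^{-s/2}$, where $s$ is the action of the larger barrier.

Any $y$ with residual $r$ and $A_i\neq0$ can be \emph{cut} to the mode that equals $y/A_i$ on well $i$.
Let $s_\pm$ be the actions of the adjacent barriers.
Applying Lemma~\ref{l:bar} to $f$ and to $y-A_if$ gives
\begin{equation}
\rho\lesssim\frac1{A_i}\Big[r+\sum_\pm e^{-s_\pm}(A_i+A_{i\pm1})\Big].
\label{eq:cut}
\end{equation}

In the next two lemmas $|E|>|\lambda-2|$, so the chain and its dual each have one forbidden arc per period.
The constant $K_0$ is large and depends only on $g$.

\begin{lemma}\label{l:dual}
Let $S,\tS\ge K_0\ln W$.
Suppose the chain has a mode of error $\rho$ for some phase.
Then the dual chain has a mode of error $\lesssim\rho+e^{-\tS}$ for every phase and in every well.
\end{lemma}

\begin{proof}
For any $p_0$, the sequence $y_m=\hat f(p_0+m\alpha)$ has $|y|\lesssim1$.
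By Eq.~\eqref{eq:dual} it has residual $\lesssim\rho$ in the dual chain.
Apply Lemma~\ref{l:block}(ii) to the block part of $f$; the remainder is negligible when $K_0$ is large.
It shows that $\max|y_m|\gtrsim1$ on every dual cell.
Lemma~\ref{l:cell} then gives $A_i+\rho\gtrsim1$.

If $A_i\gtrsim1$, cut $y$ and use Eq.~\eqref{eq:cut}.
Otherwise $\rho\gtrsim1$, and any mode will do, since all modes have error $\lesssim1$.
\end{proof}

The next lemma shows that \emph{all} wells are almost resonant.
It uses no arithmetic condition.

\begin{lemma}\label{l:growth}
Suppose that for some phase a nonzero solution at energy $E$ attains its supremum.
Then for every phase and every solution at this energy,
\begin{equation}
A_{i\mp1}\lesssim G\,A_i+A_{i\pm1},\qquad G=\max\{1,g^W\}.
\label{eq:growth}
\end{equation}
\end{lemma}

\begin{proof}
If $S$ or $\tS$ is below $K_0\ln W$, then $e^S\lesssim G$ by Eq.~\eqref{eq:SS}, and Lemma~\ref{l:wkb} suffices.
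Assume the contrary.
At the maximum of a solution $|v|\le2$, so the maximum lies in a well.
Cutting there gives a mode of error $\lesssim e^{-S}$.
Applying Lemma~\ref{l:dual} twice, we obtain for every phase and well $i$ a mode $f$ with
\[
\rho\lesssim e^{-S}+e^{-\tS}\le2Ge^{-S}.
\]

Let $a$ be the last site of well $i-1$, $b$ the first site of well $i$, and $b'$ the first site of well $i+1$.
Lemma~\ref{l:bar} gives $|f_{b-1}|\lesssim|f_b|$.
Lemma~\ref{l:wkb} across the well then gives $1\lesssim|f_b|+\rho$, so $|f_b|\gtrsim1$ for large $K_0$.
Hence $|f_{a+1}|=|f_b/P(a,b)|\gtrsim e^{-S}$, while $|f_{b'-1}|\lesssim e^{-S}$.

For a solution $y$, summation by parts gives
\[
0=\sum_n(Rf)_ny_n=f_{a+1}y_a+f_{b'-1}y_{b'}+\sum_{n\in\text{well }i}(Rf)_ny_n .
\]
Therefore $|y_a|\lesssim GA_i+A_{i+1}$.
Finally, $A_{i-1}\lesssim|y_a|+|y_{a+1}|\lesssim|y_a|+e^{-S}A_i$ by Lemmas~\ref{l:wkb} and~\ref{l:bar}.
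The other sign follows by reflection.
\end{proof}

\section{Derivation of the profiles}
\label{sec:proof}

\subsection{Insulating regime: $\lambda>2t$}

We prove Theorem~\ref{th:ins}.
Shift the origin so that $n_0=0$ and $\phi=\theta$, and label the well containing the origin by $0$.
The larger barrier has action at least $WL/2$.
The dual chain has at most one barrier per period.

\emph{Step 1: no two wells are too resonant.}
The idea is that the dual equation has only two independent solutions.
It is a quantitative form of a familiar duality argument, cf.\ Ref.~\cite{Delyon}.

\begin{lemma}\label{l:three}
Assume (D) and (N), and let $W\le Q\le e^{cW}$.
If two different wells within $|n|\le Q$ have modes of error at most $\rho$, then $\rho\ge Q^{-C}e^{-\tS}$.
Here $C$ does not depend on the threshold that defines the barriers of the chain, provided this threshold lies in $[\ln W,WL/2)$.
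\end{lemma}

\begin{proof}
Call the modes $f$ and $f'$.
By Eq.~\eqref{eq:dual} and the evenness of the cosine, the three sequences
\[
\sum_nf_ne^{imx_n},\qquad\sum_nf_ne^{-imx_n},\qquad\sum_nf'_ne^{imx_n}
\]
have residual $\lesssim\rho$ in the dual chain of phase zero.
Some linear combination $y$, with largest coefficient of modulus $1$, vanishes at two consecutive sites of a dual well.
By Lemma~\ref{l:wkb}, its amplitudes in this well and the two neighbouring ones are $\lesssim\rho e^{\tS}$.
We may assume $\rho e^{\tS}\le1$.
Since $|y|\lesssim1$, Lemma~\ref{l:cell} gives $|y|\lesssim(\rho e^{\tS})^{1/2}$ on three consecutive cells.

On the other hand, up to a remainder $\lesssim e^{-WL/4}$, $y$ is a sum over three blocks.
Take the sequence whose coefficient has modulus $1$, and let $x_*$ be the frequency at which its mode peaks in its well.
Each of $f,f'$ vanishes on the well of the other, so $|\beta_{x_*}|=1$.
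Every other frequency differs from $x_*$ by $k\alpha\neq0$ or by $\pm(2\theta+k\alpha)$, with $|k|\le6Q$.
Thus Lemma~\ref{l:block}(ii) applies with $\delta=(7Q)^{-4}$.
For small $c$ it gives $|y_m|\ge Q^{-C}$ somewhere on the three cells.
Comparing the two bounds proves the claim.
\end{proof}

\emph{Step 2: the profile within each period.}
By reflection it suffices to treat the wells to the right of the origin.
Given $n$, put $Q=C_2(|n|+3W)$ with $C_2$ large.
In this step $\lesssim$ and $\approx$ refer to powers of $Q$.

Use the barrier threshold $K\ln Q$, where $K$ is fixed below.
It is less than $WL/2$ when $c$ is small.
Equation~\eqref{eq:two} still holds, since an ignored arc costs only a factor $Q^K$.

For a barrier of action $s$, set $\sigma=s-\tS$.
If $|E|>\lambda-2$ then $\sigma=WL$, and otherwise $\sigma=s$.
In both cases $\sigma\ge K\ln Q$, and the values of $\sigma$ in one period add up to at least $WL/2$.

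Cut $\psi$ at well $0$, where $A_0=1\ge A_{\pm1}$, and at a well $i\ge1$ within $[0,Q]$.
Insert the errors~\eqref{eq:cut} into Lemma~\ref{l:three}.
The terms $e^{-s_\pm}\le Q^{-K}e^{-\tS}$ are negligible for large $K$, and we are left with
\begin{equation}
A_i\le Q^{C_1}\max\{e^{-\sigma_-}A_{i-1},\;e^{-\sigma_+}A_{i+1}\}.
\label{eq:max}
\end{equation}
The constant $C_1$ does not depend on $K$.
Take $K>2C_1$, so that $Q^{C_1}e^{-\sigma}\le e^{-\sigma/2}$.

Suppose that for a well $i$ within $[0,Q/C_2]$ the first alternative in Eq.~\eqref{eq:max} fails.
Then $A_{i+1}\ge e^{\sigma_+/2}A_i$, so it also fails at $i+1$, and so on.
The amplitudes then grow by at least $e^{WL/4}$ per period up to site $Q$.
But $A_i\ge e^{-CQ/C_2}$, since one step of Eq.~\eqref{eq:AA} changes $\|\Psi_n\|$ by a bounded factor.
For large $C_2$ this contradicts $|\psi|\le1$.
Hence $A_i\lesssim e^{-\sigma_-}A_{i-1}$ and $A_i\le A_{i-1}$.

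The reverse bound is Lemma~\ref{l:wkb} when $|E|\le\lambda-2$.
When $|E|>\lambda-2$, Lemma~\ref{l:growth} and $A_{i+1}\le A_i$ give $A_{i-1}\lesssim e^{WL}A_i$.
Therefore
\begin{equation}
A_i\approx e^{-\sigma_-}A_{i-1}.
\label{eq:ratio}
\end{equation}

If $|E|\le\lambda-2$, then $\Phi(n)=d(0,n)$.
If $|E|>\lambda-2$, then $S\ge WL$ implies that between wells $j\ge0$ and $j+1$ the minimum in Eq.~\eqref{eq:Phi} is attained at $j$ or $j+1$.
In both cases Eqs.~\eqref{eq:two} and~\eqref{eq:ratio} give part (b).
Summing (b) over periods gives (a) for $|n|\le W^2$.

\emph{Step 3: large distances.}
Put $\eta=(\ln W)/W$.
Every solution at energy $E$ obeys
\begin{equation}
\|Y_n\|\le e^{(L+C\eta)|n-m|+CW}\|Y_m\|.
\label{eq:T}
\end{equation}
For $|E|\le\lambda-2$ this is Lemma~\ref{l:wkb}, applied period by period with $S=WL$.
For $|E|>\lambda-2$, Eq.~\eqref{eq:growth} shows that $\max\{A_i,A_{i+1}\}$ changes by at most a factor $W^Ce^{WL}$ per period.

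Since $\Phi(n)=L|n|+O(W)$, Eq.~\eqref{eq:T} gives the lower bound on $\|\Psi_n\|$ in (a) for $|n|\ge W^2$.
For the upper bound we use Jitomirskaya's interpolation argument~\cite{J99}, keeping track of the dependence on $W$.

\begin{lemma}\label{l:far}
Assume (D), and replace (N) by $|2\theta+k\alpha|_{2\pi}\ge\gamma(W+|k|)^{-4}$ with $0<\gamma\le1$.
Let $N=W^2+W\ln(1/\gamma)$.
Then for $n\ge N$
\[
|\psi_n|\le\max_{0<z<N}e^{-(L-C\eta)(n-z)}|\psi_z|,
\]
and likewise for $n\le-N$.
\end{lemma}

\begin{proof}
Let $M=\lfloor n/4q\rfloor$ and $h=Mq$.
Then $W$, $\ln n$ and $\ln(1/\gamma)$ are all at most $C\eta h$.
The determinant $P(\ell-h,\ell+h)$ is an even trigonometric polynomial in $\omega=x_\ell$.
It is thus a polynomial in $2\cos\omega$, of degree $2h-1$ and with leading coefficient $g^{2h-1}$.

Choose $h$ consecutive centers $\ell$ in $[-h/2,h/2]$, together with their translates by $n$.
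Call the resulting $2h$ phases $\omega_i$ and the determinants $P_i$.
Lagrange interpolation gives
\begin{equation}
g^{2h-1}=\sum_i\frac{P_i}{\prod_{j\ne i}(2\cos\omega_i-2\cos\omega_j)} .
\label{eq:lag}
\end{equation}

Each factor in the denominator has modulus $|e^{i\omega_i}-e^{i\omega_j}|\,|e^{i\omega_i}-e^{-i\omega_j}|$.
The points $\pm\omega_j$ form four runs of consecutive lattice points, which make up $4M$ blocks.
By Lemma~\ref{l:block}(i), the block containing $\omega_i$ contributes $\gtrsim1$, and every other block contributes $\gtrsim$ its distance from $\omega_i$.
Omitting the point $-\omega_i$ costs at most a factor $2$.

All these distances are at least $\gamma(W+3n)^{-4}$.
For $\epsilon\le W^{-8}$, (D) shows that two points of one run within $\epsilon$ of $\omega_i$ are at least $\epsilon^{-1/4}/2$ sites apart.
So at most $4(1+2h\epsilon^{1/4})$ blocks come within $\epsilon$ of $\omega_i$.
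Integrating this count over $\ln(1/\epsilon)$ bounds the sum of $\ln(1/\text{distance})$ over the blocks by
\[
32M\ln W+C\ln(n/\gamma)+Ch/W^2\le C\eta h .
\]
Hence Eq.~\eqref{eq:lag} yields an interval $(a,b)=(\ell-h,\ell+h)$ with $|P(a,b)|\ge e^{2h(L-C\eta)}$.

Its center cannot belong to the run around the origin.
Indeed, Eq.~\eqref{eq:cramer} at site $0$ and Eq.~\eqref{eq:T} would then give $|P(a,b)|\le2e^{(3h/2)(L+C\eta)}$.
So $n$ lies in $(a,b)$, at least $h/2$ from both ends, and $a\ge n/2$.
Equations~\eqref{eq:cramer} and~\eqref{eq:T} now give
\[
|\psi_n|\le e^{-(L-C\eta)|n-z|}|\psi_z|\quad\text{for }z=a\text{ or }z=b .
\]
Repeat from $z$ until a site below $N$ is reached.
If this never happens, then $\psi_n=0$ because $\psi$ is bounded.
\end{proof}

Take $\gamma=1$ and insert the bound of Step~2 for $z<W^2$.
This gives $|\psi_n|\le e^{-(L-C\eta)|n|}$ for $|n|\ge W^2$, and completes (a).

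\emph{Step 4: counting states.}
For $g>1$, Diophantine $\alpha$ and almost every $\phi$, the chain has a complete set of decaying eigenstates~\cite{J99}.
They can be enumerated measurably in $\phi$~\cite{GJLS}.
Let $\nu(\theta)$ count the eigenstates of the chain with phase $\theta$ whose leftmost maximum is at the origin.
Let $\gamma(\theta)\le1$ be the best constant in Lemma~\ref{l:far}.

By that lemma each such state, with $|\psi_0|=1$, has $\sum_n|\psi_n|^2\le CN$.
Bessel's inequality then gives $\nu(\theta)\le C[W^2+W\ln(1/\gamma(\theta))]$.
Sort the eigenstates by the position of their maximum and use translation covariance.
The weight in (c) becomes
\[
\int_{\gamma(\theta)<1}\nu(\theta)\,\frac{d\theta}{2\pi}.
\]
The set $\{\gamma(\theta)<s\}$ has measure at most $CsW^{-3}$, so the integral is at most $C/W$.
This proves Theorem~\ref{th:ins}. \qed

\subsection{Metallic regime: $\lambda<2t$}

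We prove Theorem~\ref{th:met}.
The dual chain is now an insulator, and $E\mapsto-E/g$ maps the density of states to that of the dual~\cite{AS}.
By Theorem~\ref{th:ins}(c), outside a set of measure $C/W$ the energy $-E/g$ belongs to a dual eigenstate $\chi$ that satisfies (N).
Normalize it so that $|\chi_m|\le|\chi_0|=1$, and call its phase $\theta$.

Put $U(x)=\sum_m\chi_me^{imx}$.
By Eq.~\eqref{eq:dual}, $\psi_n=e^{i\theta n}U(x_n)$ solves Eq.~\eqref{eq:AA} for every $\phi$.

Consider the first $q$ sites of the dual cell containing the origin.
Outside them, the profile~\eqref{eq:Phi} of $\chi$ is at least $c(W+|m|)$.
Theorem~\ref{th:ins}(a) therefore shows that $\chi$ is supported on one block, up to a remainder of $\ell^1$ norm $e^{-cW}$.
In particular $|\psi_n|\lesssim1$ for all $n$.
By Lemma~\ref{l:block}(ii), $\max|\psi_n|\gtrsim1$ on every cell.

The metal has at most one barrier per period, so Lemma~\ref{l:cell} gives $A_i\approx1$ for \emph{every} well $i$.
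Equation~\eqref{eq:two}, or Lemma~\ref{l:wkb} if there is no barrier, now yields $\|\Psi_n\|\approx e^{-d(n,\mathcal I)}$ for all $n$. \qed

\section{Conclusion}
\label{sec:concl}

The intermediate super-exponential localization of Ref.~\cite{MAF} is the first segment of a profile that can be written down at all distances.
Two tunnelling actions govern it, one in position and one in momentum, and their difference per site is $\ln(\lambda/2t)$.
When both are positive, the states revive from well to well in the insulator as well as in the metal.

The results have limits.
They are asymptotic in $W$ at fixed $\lambda\ne2t$, and we have not computed the constants.
They exclude resonant states, which can have a second peak.
In the insulator the error adds up from period to period, so the exact limit $|n|\to\infty$ at fixed $W$ still comes from Refs.~\cite{J99,JL}.
We have not treated the unitary maps of Ref.~\cite{MAF}.

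\end{document}
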